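\documentclass[preprint,12pt,a4paper]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{frontmatter}

\title{Clique-saturation games with a constant bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $K_{p+1}$-saturation game, Max and Mini add edges to an empty $n$-vertex graph, keeping it $K_{p+1}$-free, until every non-edge is $K_{p+1}$-saturating. Max wants many edges and Mini wants few. For $p=2$ this is the extremal form of Hajnal's triangle-free game, introduced by F\"uredi, Reimer and Seress (1991). The published bounds on its score have orders $n\log^2n/\log\log n$ and $n^2$. We show that a constant advantage in speed brings the score close to linear, for every clique. If Mini adds $b$ edges for each edge of Max, where $b$ is fixed and large in terms of $p$, then she can end the game with at most $n^{1+O(1/b)}$ edges. In contrast, if Max adds two edges for each edge of Mini in the triangle game, then he can force at least $n^2/4-1$ edges. We do not determine the score of the unbiased game.
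\end{abstract}

\end{frontmatter}

\section{Introduction}

Graphs are finite and simple, and $p\ge2$ is an integer. A non-edge of a $K_{p+1}$-free graph is $K_{p+1}$-saturating if its addition produces a $K_{p+1}$. The graph is $K_{p+1}$-saturated if all its non-edges have this property. By the theorems of Erd\H{o}s, Hajnal and Moon~\cite{EHM} and Tur\'an~\cite{Turan}, a $K_{p+1}$-saturated graph on $n\ge p$ vertices has between $(p-1)n-\binom p2$ and $t_p(n)$ edges, where $t_p(n)$ is the size of the balanced complete $p$-partite graph.

Erd\H{o}s and Tuza (see~\cite{Erdos}) asked how many saturating non-edges are forced by the number $m$ of edges. Balogh and Liu~\cite{BL} and He, Ma, Ma and Ye~\cite{HMMY} found the asymptotic answer at $m=t_{p-1}(n)+1$. Wang, Yang and Zheng~\cite{WYZ} recently found it for $t_{p-1}(n)<m\le t_p(n)$. These results describe a builder who chooses all the edges and tries to keep the non-edges available. We study what happens when an opponent chooses some of the edges and tries to make the non-edges saturating.

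In the $(a:b)$ $K_{p+1}$-saturation game, two players take turns on an initially empty graph with $n$ vertices. In each turn Max adds $a$ edges and Mini adds $b$ edges, one at a time, and the graph must stay $K_{p+1}$-free. The game stops as soon as the graph is saturated. The final number of edges is the score, which Max maximizes and Mini minimizes. We denote the score under optimal play by $g_{p+1}(n;a,b)$. Our results hold whichever player starts.

F\"uredi, Reimer and Seress~\cite{FRS} introduced $g_3(n;1,1)$ as an extremal version of a game of Hajnal, and proved the following bound.

\begin{theorem}[F\"uredi, Reimer and Seress~\cite{FRS}]\label{thm:FRS}
$g_3(n;1,1)=\Omega(n\log n)$.
\end{theorem}

This was very recently improved to $\Omega(n\log^2n/\log\log n)$ in~\cite{Improved}. An upper bound of $n^2/5$ is attributed to Erd\H{o}s in~\cite{FRS}, but its proof is lost. The best published upper bound is the following.

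\begin{theorem}[Bir\'o, Horn and Wildstrom~\cite{BHW}]\label{thm:BHW}
$g_3(n;1,1)\le\left(\frac{26}{121}+o(1)\right)n^2$.
\end{theorem}

Saturation games for other forbidden structures were studied in~\cite{CKRW,HKNS,Spiro}, and Lee and Riet~\cite{LR} considered a biased game on directed graphs. For cliques, we know of no published subquadratic upper bound for any constant bias. Our main theorem gives a bound whose exponent tends to $1$ as the bias grows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $p\ge2$, every $n$ sufficiently large in terms of $p$, and every $b\ge Cp^2$,
\[
g_{p+1}(n;1,b)\le C\,b\,(b+\log n)^3\,n^{1+C/b}.
\]
In particular, for fixed $b\ge Cp^2$ and large $n$, we have $g_{p+1}(n;1,b)\le n^{1+2C/b}$.
\end{theorem}

Every saturated graph has at least $n-1$ edges, so
\[
\lim_{b\to\infty}\ \limsup_{n\to\infty}\frac{\log g_{p+1}(n;1,b)}{\log n}=1
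\]
for every $p\ge2$. The theorem also shows that the score is $n^{1+o(1)}$ if $b\to\infty$ and $b=n^{o(1)}$, and that it is $O(n\log^4n)$ if $b=\lceil\log n\rceil$.

We outline the proof for triangles. Mini makes pairs saturating by giving them common neighbors in a small reserved set. Erd\H{o}s, Gy\'arf\'as and Ruszink\'o~\cite{EGR} used this method to complete a fixed sparse triangle-free graph. In the game there are two new difficulties: Max keeps adding edges, and he can destroy the reserved set by joining one vertex to a large part of it. Mini arranges the reserved set into $O(\log n)$ square grids. She also provides shields, which confine a vertex to one row or one column of a grid. A row and a column meet in one cell, and each neighbor of a vertex can obstruct only one cell of its line. This makes almost all pairs saturating. The main work is to build the grids and shields, with exactly the right edges and non-edges, while Max interferes. For this we use a bounded system of labels that neutralizes every vertex Max touches, and a graph whose non-edges can be protected with a bounded number of moves per vertex.

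Our second result, which has a short direct proof, shows that the opposite bias takes the triangle game to the other end of the range.

\begin{theorem}\label{thm:max}
For all $a\ge2$ and $n\ge2$, we have $g_3(n;a,1)\ge n^2/4-1$.
\end{theorem}

Neither result improves Theorem~\ref{thm:FRS} or Theorem~\ref{thm:BHW} for the unbiased game. The constant $C$ is very large, and we make no attempt to reduce it.

We write $[k]=\{1,\ldots,k\}$. A pair of vertices is \emph{closed} if it has a common neighbor. A \emph{move} is the addition of one edge. Implicit constants are absolute.

Section~\ref{sec:aux} describes the graph that Mini builds, and Section~\ref{sec:opening} shows how she builds it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:max} in Section~\ref{sec:max}.

\section{The auxiliary graph in Theorem~\ref{thm:main}}\label{sec:aux}

In Sections~\ref{sec:aux}--\ref{sec:main}, we assume that $p$, $n$ and $b$ are as in Theorem~\ref{thm:main}. Let $V$ be the vertex set of the game. Put $J=\lceil2\log_2n\rceil$ and $h=\lfloor b/20\rfloor$, so that $h\ge128$. Let $s_0=2J$, and for $j\in[J]$ define
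\[
k_j=\left\lceil128\left(\frac{s_{j-1}}h+1\right)\right\rceil,\qquad s_j=s_{j-1}+k_j .
\]
Write $s=s_J$. Then
\begin{equation}\label{eq:k}
\frac{s_j}h+1=\left(\frac{s_{j-1}}h+1\right)+\frac{k_j}h\le\frac{k_j}{64}.
\end{equation}
Also $s_j+2h\le(1+128/h)(s_{j-1}+2h)$, and therefore
\begin{equation}\label{eq:s}
s\le(2J+2h)e^{128J/h}=O(b+\log n)\,n^{O(1/b)}.
\end{equation}

The first lemma assigns to each vertex a line in each grid.

\begin{lemma}\label{lem:lines}
There are maps $\rho_j\colon V\to[k_j]$, $j\in[J]$, with the following property. For any sets $B_j\subseteq[k_j]$ with $|B_j|\le k_j/64$, fewer than $s$ vertices $y$ satisfy $\rho_j(y)\in B_j$ for at least $J/3$ values of $j$.
\end{lemma}

\begin{proof}
Choose all the values $\rho_j(y)$ independently and uniformly. For fixed sets $B_j$, a given vertex satisfies the condition with probability at most $2^J64^{-J/3}=2^{-J}\le n^{-2}$. The probability that some $s$ vertices satisfy it is thus at most $n^{-s}$. There are at most $2^s$ choices of the sets $B_j$, and $2^sn^{-s}<1$.
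\end{proof}

A \emph{ladder} consists of disjoint pairs $P_m=\{z_m,z_m'\}$, $m\in[4s]$. It has all four edges between $P_m$ and $P_{m+1}$, and it has the edge $z_mz_l'$ whenever $|m-l|$ is even and at least $4$. A vertex of $P_m$ is called even or odd according to the parity of $m$. For $u\in[s]$, the $u$th \emph{key} is the independent set $\sigma_u=P_{4u-2}\cup P_{4u}$. The keys are disjoint, and
\begin{equation}\label{eq:key}
\text{every even vertex outside $\sigma_u$ has a neighbor in $\sigma_u$.}
\end{equation}

A \emph{block} consists of three disjoint ladders, with keys $\sigma^1_u$, $\sigma^2_u$ and $\sigma^3_u$, together with the following vertices for all $j\in[J]$ and $u,v\in[k_j]$.
\begin{itemize}
\item A \emph{tag} $\ell_j$, joined to $\sigma^3_j$.
\item A \emph{cell} $c_{j,u,v}$, joined to $\sigma^1_u\cup\sigma^2_v\cup\sigma^3_j$ and to all tags $\ell_i$ with $i\ne j$.
\item A \emph{row shield} $r_{j,u}$, joined to $\sigma^1_u$, to $\ell_j$, and to all cells $c_{j,u',v}$ with $u'\ne u$.
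\item A \emph{column shield} $r'_{j,v}$, joined to $\sigma^2_v$, to $\ell_j$, and to all cells $c_{j,u,v'}$ with $v'\ne v$.
\end{itemize}
The cells and shields with first index $j$ form \emph{grid $j$} of the block. We say that $c_{j,u,v}$ lies in row $u$ and column $v$. A shield is adjacent to no cell of another grid.

Let $F$ be the disjoint union of five blocks. We divide each block into $16$ \emph{classes}. Each ladder gives four classes, according to the parity of $m$ and the presence of a prime. The remaining classes are the tags, the cells, the row shields and the column shields. Every class is independent. Two classes are \emph{compatible} if $F$ has an edge between them.

\begin{lemma}\label{lem:batches}
The graph $F$ is triangle-free and has $O(s^3)$ vertices and edges. Its vertex set has an ordered partition into batches $D_1,D_2,\ldots$ of size at most $10$ with the following property. Let $F_i=F[D_1\cup\cdots\cup D_i]$, with $F_0$ empty. For each $i$ there is a set of at most $18$ \emph{initial edges} of $F_i$, all meeting $D_i$, such that every non-edge of $F_i$ that meets $D_i$ and joins compatible classes is closed in the graph formed by $F_{i-1}$ and these initial edges.
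\end{lemma}

\begin{proof}
The ladder vertices of one parity induce a bipartite graph. A triangle in a ladder would therefore have one vertex in some $P_m$ and two in $P_{m-1}\cup P_{m+1}$, which is independent. Hence ladders are triangle-free. Now add the tags, the cells and the shields in this order. Each new vertex is joined to an independent set, so $F$ is triangle-free. A block has at most $s^2$ cells and $O(s)$ other vertices, and every edge meets one of the latter. This gives the bound on the size of $F$.

We treat one block at a time and begin with its ladders. The first batch of a ladder is $P_1\cup\cdots\cup P_5$, and its $18$ edges are all initial. Non-edges inside $P_m$, and non-edges between $P_m$ and $P_{m+2}$, are closed through an adjacent pair. The non-edges between $P_1$ and $P_4$ are closed through $P_5$, and those between $P_2$ and $P_5$ through $P_1$. The non-edges between $P_1$ and $P_5$ lie inside classes.

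For $m\ge6$, the next batch is $P_m$. Its initial edges are the four edges to $P_{m-1}$ and the two edges to $P_{m-4}$. The pair $P_m$ and the non-edges from $P_m$ to $P_{m-2}$ are closed through $P_{m-1}$. The non-edges to $P_{m-3}$ are closed through $P_{m-4}$. Let $l\le m-4$. If $m-l$ is odd, then each vertex of $P_l$ has a neighbor in $P_{m-1}$, which closes its non-edges to $P_m$. If $m-l$ is even, then the non-edges between $P_l$ and $P_m$ lie inside classes.

The remaining batches are single vertices: first the tags, then the cells, then the shields. All their edges to keys are initial. By~\eqref{eq:key}, this closes their non-edges to compatible ladder classes. The only tag not adjacent to $c_{j,u,v}$ is $\ell_j$, and these two vertices are both joined to $\sigma^3_j$.

For a row shield $r_{j,u}$, we take two more initial edges, one to $\ell_j$ and one to a cell $c$ of grid $j$ outside row $u$. The non-edges from $r_{j,u}$ to the cells of other grids are closed through $\ell_j$. Those to the cells in row $u$ of grid $j$ are closed through $\sigma^1_u$, and those to the other tags are closed through $c$. Column shields are treated in the same way.
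\end{proof}

\section{The opening in Theorem~\ref{thm:main}}\label{sec:opening}

In her first turn Mini builds a clique $Q$ on $p-2$ previously isolated vertices. At the end of each of her turns, every non-isolated vertex outside $Q$ will be joined to all of $Q$. Let $G$ denote the current graph with $Q$ deleted. Any move that keeps $G$ triangle-free is legal. Conversely, Max cannot create a triangle in $G$, since its three vertices would already be joined to $Q$. From now on, neighbors and closed pairs are taken in $G$.

A \emph{mark} is one of the $80$ classes or one of the five blocks of $F$. We consider words over the alphabet that consists of the classes and the three letters $*$, $0$ and $1$. A word has three positions for each mark. It also has one \emph{pair position} for each unordered pair of distinct classes that are not compatible. Two words \emph{agree} if they have the same letter in at least one position. A word \emph{carries} a mark $\mu$ if it has $*$ in all three positions of $\mu$, and it \emph{excludes} $\mu$ if it has $*$ in one or two of them.

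The \emph{class word} $w^\alpha$ of a class $\alpha$ has $*$ in the three positions of $\alpha$ and in the pair positions involving $\alpha$. It has the letter $\alpha$ everywhere else. Thus $w^\alpha$ and $w^\beta$ fail to agree exactly when $\alpha$ and $\beta$ are compatible. A given letter occurs in a given position in at most two class words.

For $\varepsilon\in\{0,1\}$, a \emph{plain word of side $\varepsilon$} is a word that carries no class, does not contain the letter $1-\varepsilon$, and has the letter $\varepsilon$ in all but at most two pair positions. Two plain words of the same side agree.

The \emph{core} has two vertices $(i,\lambda,+)$ and $(i,\lambda,-)$ for each position $i$ and each letter $\lambda$. Its edges join $(i,\lambda,+)$ to $(i,\lambda',-)$ whenever $\lambda\ne\lambda'$. For a word $w$, let $I(w)$ be the set of all vertices $(i,w_i,\pm)$. To \emph{label} a vertex with $w$ is to join it to all of $Q\cup I(w)$. This takes at most $L=|Q|+|I(w)|=O(p)$ moves. We apply the terms plain, side, carries and excludes to a labelled vertex through its word. The core vertices and the vertices of $Q$ are never labelled.

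In her first turn, Mini also builds the core on isolated vertices and joins it to $Q$. She then creates \emph{guards} as follows. Take any two distinct positions and any letters for them, other than the pair of letters $\{0,1\}$. There is a plain word that has these two entries, excludes every class and carries no mark. Indeed, for each class that is not yet excluded, put $*$ in one of its free positions, and fill all the remaining positions with a suitable side letter. Mini labels an isolated vertex with this word. Building $Q$, the core and all the guards takes $O(p^2)$ moves.

\begin{lemma}\label{lem:core}
Once the guards are present, the following statements hold.
\begin{enumerate}
\item[(1)] The set $I(w)$ is independent for every class word and every plain word $w$.
\item[(2)] Two labelled vertices have a common neighbor in the core if and only if their words agree.
\item[(3)] A vertex that excludes a mark is not adjacent to a vertex that carries it. Two plain vertices of the same side are not adjacent.
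\end{enumerate}
\end{lemma}

\begin{proof}
Any two vertices of $I(w)$ are adjacent to a common guard, which gives (1). Every core vertex outside $I(w)$ has a neighbor in $I(w)$. Hence a vertex labelled with $w$ never gains another neighbor in the core. This gives (2), and (3) follows from (2).
\end{proof}

The next lemma lets Mini label a vertex after Max has given it one edge.

\begin{lemma}\label{lem:label}
Let $x$ be an unlabelled vertex of $G$ outside the core. Suppose that $x$ has no neighbor, or has exactly one neighbor $y$, which is labelled or lies in the core. If $y$ is plain, let $\varepsilon$ be the side opposite to that of $y$. If $y$ is a core vertex with letter $0$ or $1$, let $\varepsilon$ be that letter. In all other cases, let $\varepsilon\in\{0,1\}$ be arbitrary. Let $E$ be a set of marks, none of them carried by $y$. Then $x$ can be labelled with a plain word $w$ of side $\varepsilon$ such that
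\begin{enumerate}
\item[(1)] $w$ excludes every mark in $E$ and carries no mark;
\item[(2)] $w$ agrees with $w^\alpha$ only if $\alpha\in E$ or $y\in I(w^\alpha)$.
\end{enumerate}
If $y$ has a class word, then the labelling remains possible after we put $*$ in all three positions of a block.
\end{lemma}

\begin{proof}
Start with the word whose letters are all $\varepsilon$. If $y=(i,\lambda,\pm)$, put $\lambda$ in position $i$. For each $\mu\in E$, put $*$ in one position of $\mu$. Choose this position different from $i$ if $y$ is in the core, and choose it where the word of $y$ has no $*$ if $y$ is labelled. The resulting word $w$ is plain and satisfies (1) and (2).

If $y$ is in the core, then $y\in I(w)$. If $y$ is labelled, then its word does not contain $\varepsilon$ and does not agree with $w$, so $y$ has no neighbor in $I(w)$. In both cases the neighborhood of $x$ stays independent. For the last assertion, note that a class word has no $*$ in the positions of the blocks.
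\end{proof}

If Max joins two isolated vertices, Mini first labels one of them as if it had no neighbor. She then applies Lemma~\ref{lem:label} to the other. Thus she can always label the new vertices of Max's edge in at most $2L$ moves. She does this at the start of each turn, except that in her first turn she builds $Q$, the core and the guards beforehand.

\begin{proposition}\label{prop:opening}
There is an absolute constant $C_1$ such that, if $n\ge C_1bs^3$, then Mini can reach the following position at the end of one of her turns.
\begin{enumerate}
\item[(1)] The set $Z$ of non-isolated vertices has size at most $C_1bs^3$. It consists of $Q$, the core, a copy of $F$, and plain vertices.
\item[(2)] Each vertex of $F$ is labelled with the word of its class, and every non-edge of $F$ is closed.
\item[(3)] Each plain vertex either excludes all classes, or excludes all classes but one and carries the block containing that class.
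\end{enumerate}
\end{proposition}

\begin{proof}
In each turn Mini does three things.

First, she labels the new vertices of Max's edge. Suppose that such a vertex has a neighbor in $F$, in class $\alpha$. She applies Lemma~\ref{lem:label} with $E$ the set of all classes other than $\alpha$, and she makes the word carry the block containing $\alpha$. In every other case she takes $E$ to be the set of all classes. This maintains (3).

Second, she continues the construction of $F$. If an edge of $F$ between two existing vertices is missing, she adds one such edge. Otherwise she chooses isolated vertices for the next batch, labels them with their class words, and adds the initial edges of the batch.

We check that this is always possible. By Lemmas~\ref{lem:batches} and~\ref{lem:core}(2), every non-edge of $F$ is closed by the end of the turn in which its later vertex is created. Hence the existing vertices of $F$ always induce a subgraph of $F$. Consider a missing edge of $F$. Its ends lie in distinct compatible classes, so they have no common neighbor in the core. They have none in $F$, since $F$ is triangle-free. They have no common plain neighbor, since by (3) and Lemma~\ref{lem:core}(3) a plain vertex has neighbors in at most one class. So the edge can be added.

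Third, she uses up her remaining moves. Let $w^0$ have $*$ in the first position of each class and $0$ elsewhere. Let $w^1$ have $*$ in the second position of each class and $1$ elsewhere. These plain words exclude all classes and do not agree. Mini labels $L$ isolated vertices with each of them, and continues to label isolated vertices with $w^0$ until fewer than $L$ moves remain. She spends these last moves on edges between the two new groups. These edges create no triangle.

The prescribed part of a turn takes $O(p^2)$ moves, so $b\ge Cp^2$ moves suffice. By Lemma~\ref{lem:batches}, the copy of $F$ is complete after $O(s^3)$ turns. A turn of each player makes at most $2(b+1)$ vertices non-isolated in total. For suitable $C_1$ the isolated vertices do not run out, and (1) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We show that Mini can keep the score at $O(bs^3n)$. By~\eqref{eq:s}, this implies the theorem. The bound is trivial if $n<C_1bs^3$, so we may start from the position of Proposition~\ref{prop:opening}. Call the vertices outside $Z$ \emph{late}. Fix maps $\rho_j$ as in Lemma~\ref{lem:lines}.

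We first describe how Mini labels a late vertex $x$. Let $y$ be its neighbor in Lemma~\ref{lem:label}, if there is one. We say that $x$ \emph{loses} a block if one of the following holds:
\begin{itemize}
\item $y\in I(w^\alpha)$ for some class $\alpha$ of the block;
\item $y$ is a ladder vertex or a tag of the block;
\item $y$ is a plain vertex that carries the block.
\end{itemize}
We say that $x$ \emph{uses} all other blocks. It loses at most two blocks, because a core vertex lies in at most two of the sets $I(w^\alpha)$.

Mini chooses the side of $x$ as in Lemma~\ref{lem:label}, taking side $0$ if $y$ is a row shield and side $1$ if $y$ is a column shield. The \emph{own shields} of $x$ are the row shields if $x$ has side $0$, and the column shields if $x$ has side $1$. The set $E$ contains the following marks. For each lost block, it contains the class of cells and both classes of shields. For each used block, it contains the block itself and all its classes except the cells and the own shields of $x$. The vertex $y$ carries no mark in $E$, so Lemma~\ref{lem:label} applies. By part (2) of that lemma, $x$ has no common neighbor in the core with a cell or an own shield of a block that it uses.

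We state the remaining rules and lemmas for side $0$. For side $1$, exchange rows and columns.

\begin{lemma}\label{lem:obstruction}
Let $x$ be a late vertex of side $0$, and consider a block that $x$ uses.
\begin{enumerate}
\item[(1)] A common neighbor of $x$ and a row shield of the block is a cell of the same grid.
\item[(2)] A common neighbor of $x$ and a cell of the block is either a row shield of the same grid, or a late vertex of side $1$ that uses the block.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be such a common neighbor. It is not in the core. It is labelled, since unlabelled vertices outside the core have at most one neighbor. If $y\in V(F)$, then $y$ lies in the same block. It is a cell or a row shield, because $x$ excludes the other classes of the block. The assertions then follow from the definition of $F$.

Suppose that $y$ is a plain vertex of $Z$. It has a neighbor in the block, so it carries the block by Proposition~\ref{prop:opening}(3). This is impossible, because $x$ excludes the block.

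Finally, suppose that $y$ is late. It has side $1$ by Lemma~\ref{lem:core}(3). It uses the block, since otherwise it would exclude the cells and the shields. It therefore excludes the row shields, and so it can occur only in (2).
\end{proof}

Each late vertex $x$ receives a list of $5s$ \emph{requests}. The list is divided into $s$ \emph{rounds}, and each round contains one request for each block. Put $u=\rho_j(x)$. The requests for grid $j$ of a block are as follows.
\begin{itemize}
\item In round $2j-1$, the \emph{shield request}: join $x$ to $r_{j,u}$.
\item In round $2j$, the \emph{anchor request}: join $x$ to some cell in row $u$ of grid $j$.
\item In round $s_{j-1}+v$, for each $v\in[k_j]$, a \emph{cell request}: join $x$ to $c_{j,u,v}$. If the edge is already present, do nothing. If the pair is closed, the request \emph{fails}.
\end{itemize}
A grid is \emph{spoiled} for $x$ if Max joins $x$ to one of its cells or shields before the anchor request of $x$ for that grid is processed. Mini processes each list in order. She skips the requests for lost blocks and for grids that have been spoiled. Each request takes at most one move.

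After each move of Max, Mini carries out the following steps.
\begin{enumerate}
\item[(S1)] She labels the new vertices of his edge.
\item[(S2)] If he has joined a late vertex $x$ to a cell $c_{j,u,v}$, and $x$ has no neighbor among the shields of that grid, she joins $x$ to $r_{j,u}$.
\item[(S3)] For each late end of his edge, she processes the next $5h$ requests on its list, or all the remaining ones if there are fewer.
\item[(S4)] She labels isolated vertices as long as one exists and at least $L$ moves remain. She then spends her remaining moves on further requests.
\end{enumerate}
Once all late vertices are labelled and all requests are processed, she plays arbitrarily. Until then she adds no edge between late vertices.

Steps (S1)--(S3) take at most $2L+1+10h\le b-L$ moves. If an isolated vertex is left after the labelling in (S4), then fewer than $L$ moves remain and some vertex has just been labelled. The shield and anchor requests of that vertex provide $10J\ge L$ moves. Thus Mini can complete every turn, provided that the prescribed moves are legal. We check this in Lemma~\ref{lem:requests}.

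By (S3), whenever a request of $x$ in round $q$ is processed,
\begin{equation}\label{eq:pace}
\text{Max has played at most $q/h+1$ edges at $x$.}
\end{equation}
Indeed, if he has played $m$ such edges, then at least $5h(m-1)$ requests of $x$ were processed in earlier turns.

\begin{lemma}\label{lem:requests}
The moves in {\rm(S2)} and the shield and anchor requests that are not skipped are legal. For each late vertex $x$ and each block that it uses, at most $J/6$ grids are spoiled for $x$, and at most $k_j/64$ cell requests of $x$ for grid $j$ fail.
\end{lemma}

\begin{proof}
We argue by induction on the number of moves, and maintain the following property from the end of (S2) to the end of each turn: a late vertex adjacent to a cell is also adjacent to an own shield of the same grid. As $G$ is triangle-free, it follows that
\begin{equation}\label{eq:oneline}
\begin{gathered}
\text{the cells of a grid adjacent to a late vertex lie in one row}\\
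\text{if the vertex has side $0$, and in one column if it has side $1$.}
\end{gathered}
\end{equation}

Suppose that (S2) applies. By the property, $c_{j,u,v}$ is the only cell of its grid adjacent to $x$. It is not adjacent to $r_{j,u}$, so the move is legal by Lemma~\ref{lem:obstruction}(1), and it restores the property. Requests preserve the property, because the shield request of a grid precedes its other requests.

Now consider a grid $j$ that is not spoiled for $x$, and let $u=\rho_j(x)$. At the time of the shield request, $x$ has no neighbor in this grid. So the request is legal by Lemma~\ref{lem:obstruction}(1).

At the time of the anchor request, the only neighbor of $x$ in this grid is $r_{j,u}$, which has no neighbor in row $u$. By Lemma~\ref{lem:obstruction}(2), a cell in row $u$ can be closed to $x$ only through a late neighbor of side $1$. By~\eqref{eq:oneline}, each such neighbor is adjacent to at most one cell of the row. By~\eqref{eq:pace}, there are at most $s_0/h+1<k_j$ such neighbors. Hence the anchor request can be carried out.

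After that, $x$ is adjacent to a cell in row $u$. This cell is adjacent to every row shield of the grid except $r_{j,u}$, so $x$ never gains another one as a neighbor. Therefore every failed cell request for this grid is again caused by a late neighbor of side $1$, and each such neighbor causes at most one failure. The last of these requests is in round $s_j$. By~\eqref{eq:pace} and~\eqref{eq:k}, there are at most $s_j/h+1\le k_j/64$ failures.

Each spoiled grid requires an edge of Max at $x$ before the end of round $s_0$. By~\eqref{eq:pace}, there are at most $2J/h+1\le J/6$ such edges.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Let Mini follow the strategy above. The game cannot end while a vertex is isolated or a move prescribed in (S1) or (S2) is due. So all late vertices are labelled at the end. If some requests remain when the game ends, we process them formally. This adds no edge, and~\eqref{eq:pace} and Lemma~\ref{lem:requests} remain valid.

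At most $n|Z|\le C_1bs^3n$ edges meet $Z$. It remains to count the edges between late vertices. Fix a block and a late vertex $x$ that uses it. Let $B_j(x)$ be the set of $v\in[k_j]$ for which the cell request of $x$ in round $s_{j-1}+v$ failed in this block. By Lemma~\ref{lem:requests}, $|B_j(x)|\le k_j/64$. Say that $x$ \emph{points to} a vertex $y$ in this block if $\rho_j(y)\in B_j(x)$ for at least $J/3$ values of $j$. By Lemma~\ref{lem:lines}, $x$ points to fewer than $s$ vertices in each block.

Let $xy$ be an edge between late vertices in the final graph. We may assume that $x$ has side $0$ and $y$ has side $1$. Each of them loses at most two of the five blocks, so they use a common block. In this block, at least $2J/3$ grids are spoiled for neither of them. For each such grid $j$, both $x$ and $y$ requested the cell
\[
c_{j,\rho_j(x),\rho_j(y)}.
\]
Since $G$ is triangle-free, at least one of the two requests failed. That is, $\rho_j(y)\in B_j(x)$ or $\rho_j(x)\in B_j(y)$. One of these alternatives holds for at least $J/3$ values of $j$, so one end of the edge points to the other.

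Consequently there are at most $5sn$ edges between late vertices, and the score is $O(bs^3n)$. By~\eqref{eq:s}, this is at most $C\,b(b+\log n)^3n^{1+C/b}$ for a suitable absolute constant $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

Max keeps the graph bipartite and balanced. Strategies of this kind were used for odd-cycle games by Carraher, Kinnersley, Reiniger and West~\cite{CKRW} and by Spiro~\cite{Spiro}. Here the second move in each turn does the work of the longer forbidden cycles.

Let $uv$ be the first edge of the game, and let $A=N(v)$ and $B=N(u)$. These sets are always disjoint and independent. Call a position \emph{balanced} if every non-isolated vertex lies in $A\cup B$ and $\bigl||A|-|B|\bigr|\le1$. The position after the first move is balanced. A \emph{balancing move} joins an isolated vertex to $u$ or $v$ so that the smaller of $A$ and $B$ grows, with ties broken arbitrarily. Such a move is legal and keeps a balanced position balanced.

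Suppose that Mini adds an edge $xy$ to a balanced position. If neither end was isolated, the position stays balanced. If both were isolated, Max adds $xu$ and $yv$, and the position is balanced again. Otherwise, we may assume that $x$ was isolated and $y\in A$. If $y\ne u$, Max adds $xu$, which is legal because $y$ and $u$ are not adjacent. In either case $x$ now lies in $B$, and $\bigl||A|-|B|\bigr|\le2$. If an isolated vertex remains, one balancing move makes the position balanced. Max spends all his other moves on balancing moves as long as isolated vertices remain.

Thus the game reaches a position in which $A$ and $B$ partition the vertex set and their sizes differ by at most $2$. From then on, the legal moves are exactly the missing edges between $A$ and $B$. The score is $|A||B|\ge n^2/4-1$. \qed

\section{Concluding remarks}

By Theorems~\ref{thm:main} and~\ref{thm:max}, a constant bias can move the score of the triangle game from the Tur\'an number to within a factor $n^{\delta}$ of the saturation number, for any $\delta>0$. In particular, no strategy for Max can give a lower bound $n^{1+c}$ with one exponent $c>0$ against every constant bias. No strategy for Mini can give a subquadratic upper bound if Max moves twice per turn. The growth exponent of $g_3(n;1,1)$ remains open.

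Our strategy needs a large bias, mainly because Mini labels each new vertex within a single turn. It would be interesting to find the least $b$ for which $g_3(n;1,b)\le n^{2-c}$ for some $c>0$. We also do not know whether $g_3(n;1,b)=n^{1+o(1)}$ for some fixed $b$, or whether the exponent exceeds $1$ for every fixed bias.

\end{document}
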